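# Input-constrained funnel control with guaranteed recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing input-constrained funnel controllers widen the performance funnel during saturation and restore it provided that the saturation ends. We design a model-free switching controller, for nonlinear multi-input, multi-output systems of arbitrary relative degree, which forces the funnel back to its desired shape. The closed loop has a global solution for every system without finite escape time; no sector bound is needed. If the input dominates the drift by any positive margin, the funnel is restored exactly, in finite time and from every initial state, although the margin and the control direction are unknown. For disturbed integrator chains this condition is necessary for any controller. A randomized extension handles single-input minimum phase linear systems with strictly feasible references if, and only if, no pole lies in the open right half-plane. It also handles a class of bounded nonlinear systems under a mere controllability assumption. We show that without boundedness no controller can do so.

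**Index Terms.** adaptive control, functional differential equations, funnel control, input constraints, switching control.

## I. Introduction

We consider output tracking for uncertain nonlinear systems

$$y^{(r)}(t)=f\big(d(t),T(y,\dot y,\dots,y^{(r-1)})(t),u(t)\big),\qquad y|_{[-h,0]}=y^0\in C^{r-1}([-h,0],\mathbb R^m),\tag{1}$$

whose input is constrained by

$$u(t)=\operatorname{sat}(v(t)).\tag{2}$$

The designer knows only $m$, $r$ and $\operatorname{sat}$. The tracking error $e=y-y_{\rm ref}$ should stay below a desired boundary $\psi_{\rm des}$. A saturated actuator cannot always achieve this, so the boundary must sometimes be widened. The question of this paper is whether it comes back.

Funnel control goes back to [3]; see [4] for arbitrary relative degree. Results with input constraints and a fixed funnel, such as [5], [6], need a sufficiently large saturation level. Berger [1] allowed an arbitrary level by widening the funnel dynamically. Under a sector bound on $(f,T)$, his main theorem gives global existence, invariance of the widened funnel, and exponential recovery *on intervals where the saturation is inactive*. The simpler design in [2] retains both the sector bound and this proviso. Neither theorem says that the saturation ends, and Section IV shows that both controllers can make a plain integrator diverge.

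In prescribed performance control, bounded closed-loop signals are obtained for input-to-state stable systems in [7], under a feasibility condition on the actuator in [8], and for bounded-input bounded-state stable systems in [9]. Again, the return to the desired boundary depends on inactive saturation or sufficiently large actuator limits. For unknown saturated linear systems, the adaptive controller of [10] is global for open-loop stable minimum phase systems and local otherwise, and [11] treats regulation by supervisory control. We know of no earlier model-free design that restores the funnel globally for every positive control margin.

Our results extend [1], [2] in the following ways.

- The sector bound is replaced by the absence of finite escape times, and the initial state is unrestricted. The funnel is bounded whenever the error is.
- Recovery becomes a conclusion. It is exact, takes finite time, and holds under a condition which is necessary for disturbed integrator chains.
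- For single-input minimum phase linear systems with strictly feasible references, one randomized controller recovers the funnel from all initial states whenever open-loop inputs can.
- The ideal statement, that one controller does this for *all* systems (1), is false.

Several ingredients are borrowed. The nominal feedback and the error filter follow [4], [2]. Switching when a bound is violated is due to Miller and Davison [12], and searching a countable family of controllers to Mårtensson [13]. Modified references under saturation appear in [14], [15], and an initial error is faded out in [16]. That known linear systems without exponentially unstable modes can be stabilized by small inputs is classical [17].

### A. Nomenclature

We write $\|\cdot\|$ for the Euclidean norm, $D=\frac{\rm d}{{\rm d}t}$, and $[\zeta]=(\zeta,\dot\zeta,\dots,\zeta^{(r-1)})$. The space $C_c^r$ consists of the $C^r$ functions $\mathbb R_{\ge0}\to\mathbb R^m$ with bounded support, normed by the supremum of the derivatives up to order $r$. A square matrix polynomial is *monic* if its leading coefficient is $I$, and *Hurwitz* if all roots of its determinant have negative real part. Constant polynomials are allowed.

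### B. System class

Throughout, $d\in L^\infty(\mathbb R_{\ge0},\mathbb R^p)$, $f$ is continuous, $y_{\rm ref}\in C^r(\mathbb R_{\ge0},\mathbb R^m)$, and $T:C([-h,\infty),\mathbb R^{rm})\to L^\infty_{\rm loc}(\mathbb R_{\ge0},\mathbb R^q)$ has the following properties from [1].

**(P1)** $T$ is causal.

**(P2)** For every continuous history on $[-h,t]$ there are $c,\delta,\tau>0$ such that any two continuations $\zeta_1,\zeta_2$ which stay within $\delta$ of its endpoint on $[t,t+\tau]$ satisfy $\|T(\zeta_1)-T(\zeta_2)\|_\infty\le c\|\zeta_1-\zeta_2\|_\infty$ on $[t,t+\tau]$.

**(P3)** For every finite $\tau$, $T$ maps bounded subsets of $C([-h,\tau])$ to bounded subsets of $L^\infty([0,\tau])$.

The class $\mathcal N^{m,r}$ of [1] also requires the following sector bound, which we do *not* assume.

**(P4)** There are continuous $M_1,M_2$, depending on $y^0$, such that $\|f(\delta,T(\zeta)(t),u)\|\le M_1(t,\delta,u)+M_2(t,\delta,u)\sup_{[-h,t]}\|\zeta\|$ for all continuations $\zeta$ of $[y^0]$.

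The saturation is as in [1].

**(P5)** $\operatorname{sat}$ is continuous and bounded, and $\operatorname{sat}(v)=v$ for $\|v\|\le\theta$, for some $\theta>0$.

Let $U$ be the closure of the range of $\operatorname{sat}$, let $M=\max_{u\in U}\|u\|$, and set

$$\mathcal G=\{G\in\mathbb R^{m\times m}\mid \|Gw\|>M\text{ for all unit vectors }w\}.$$

We call $\operatorname{sat}$ a *projection* if it is the nearest-point map onto a convex set $U$. The componentwise and the radial saturation are projections.

A *trajectory* is a solution of (1), with the given $y^0$, under a measurable input with values in $U$. The system is *forward complete* if $[y]$ is bounded for every trajectory defined on a bounded interval. By Gronwall's lemma, (P4) implies forward completeness. The system $\dot y=-y^3+u$ shows that the converse fails.

The high-gain property of [4] is needed only for a comparison in Proposition 3.6.

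**(P6)** There is $\nu^*\in(0,1)$ such that, for every compact $K$ and $C>0$, some $s\in\mathbb R$ satisfies $w^\top f(\delta,z,sw)<-C$ whenever $(\delta,z)\in K$ and $\nu^*\le\|w\|\le1$.

For recovery, the input has to dominate the drift, except for a linear part without exponential instability.

**Definition 1.1.** A *model* is a triple $(a,A,b)$ of real monic polynomials. Here $a$ is scalar with all roots on the imaginary axis, $A$ is $m\times m$ and Hurwitz, $b$ is scalar and Hurwitz, and $\deg a+\deg A=r+\deg b$. For a signal $\zeta$, solve $b(D)\xi=\zeta$ with zero initial values and set

$$\mathcal L\zeta=a(D)A(D)\xi,\qquad \ell(\zeta)=\zeta^{(r)}-\mathcal L\zeta .\tag{3}$$

The *trivial model* is $(s^r,I,1)$, for which $\ell=0$.

The map $\ell$ is linear and causal. Since $aA-s^rbI$ has degree less than $r+\deg b$ and $b$ is Hurwitz, $\|\ell(\zeta)\|_\infty\le C\|[\zeta]\|_\infty$ for some $C$.

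**(P7)** There exist a model, $\delta>0$, $t^*>0$ and a non-empty open set $\mathcal G_0\subset\mathcal G$ such that, along every trajectory, the function

$$g(t,u)=f(d(t),T([y])(t),u)-y_{\rm ref}^{(r)}(t)-\ell(e)(t)$$

satisfies

$$w^\top g(t,\operatorname{sat}(Gw))\le-\delta\quad\text{for a.a. }t\ge t^*,\ \text{all }G\in\mathcal G_0\text{ and all }\|w\|=1.\tag{4}$$

If the model is not trivial, then in addition $\|g(t,u(t))\|\le\bar g$ for a.a. $t\ge 0$, with $\bar g$ independent of the trajectory.

None of the data in (P7) is known to the controller.

**Remark 1.2.** Let $\operatorname{sat}$ be a projection and $g(t,u)=\Gamma(u-u^*(t))$ with $\Gamma$ invertible. Suppose that the ball of radius $\rho>0$ about $u^*(t)$ lies in $U$ for $t\ge t^*$. Then (4) holds, with $\delta$ and $\mathcal G_0$ depending only on $\Gamma,\rho,U$.

Indeed, put $\zeta=-\Gamma^\top w$, $u=\operatorname{sat}(L\zeta)$ and $u'=u^*+\rho\zeta/\|\zeta\|$. The projection inequality $(L\zeta-u)^\top(u'-u)\le0$ gives

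$$w^\top\Gamma(u-u^*)\le-\rho\,\sigma_{\min}(\Gamma)+2M^2/L.$$

Take $L$ large and let $\mathcal G_0$ be a small neighbourhood of $-L\Gamma^\top$. This suffices because $\operatorname{sat}$ is Lipschitz.

For bounded systems, domination can be replaced by controllability.

**(P8)** $\operatorname{sat}$ is a projection and $e^{(r)}=F(d_1(t),[e])+\Gamma u$, where $F$ is continuous, $\Gamma$ is invertible and $d_1$ has values in a compact set $K_d$. Along all trajectories, $[e]$ stays in one compact set $X$. For every $x\in X$ there is $p\in C_c^r$ with $[p](0)=x$ and

$$\Gamma^{-1}\big(p^{(r)}(s)-F(\delta,[p](s))\big)\in\operatorname{int}U\quad\text{for all }s\ge0,\ \delta\in K_d.\tag{5}$$

Without disturbances, (5) says that the error can be steered to rest by a continuous input in $\operatorname{int}U$.

### C. Control objective

Let $\psi_{\rm des}\in C^1(\mathbb R_{\ge0},\mathbb R)$ be bounded, with $\psi_*:=\inf\psi_{\rm des}>0$ and $\dot\psi_{\rm des}\ge-\alpha\psi_{\rm des}$ for some $\alpha\ge0$. This includes the exponential shapes of [1]. We seek a feedback of $[e]$ and a boundary $\psi\ge\psi_{\rm des}$ such that $\|e\|<\psi$, and such that $\psi$ is revised only after saturation. We say that *the funnel is recovered* if the solution is global and $\psi(t)=\psi_{\rm des}(t)$ for all sufficiently large $t$.

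### D. Organization of the paper

Section II describes the controller and Section III states the results. Section IV contains examples and Section V concludes. The proofs are in the appendices.

## II. Funnel control structure

A *planner* $\Pi$ assigns to a history $[e]|_{[0,\tau]}$ a function $p\in C^r([\tau,\infty),\mathbb R^m)$ with bounded support and $[p](\tau)=[e](\tau)$. Thus $p$ is a proposed path from the present error to zero. A *strategy* is a triple $(\Pi,G,\varepsilon)$ consisting of a planner, a gain $G\in\mathcal G$ and a radius $\varepsilon\in(0,\psi_*)$.

The controller works in stages $[t_j,t_{j+1})$, with $t_0=0$. We call $t_1,t_2,\dots$ the *resets*. In stage $j$ it is given by

$$\boxed{\begin{aligned}
&p_0=0,\quad \rho_0=\varepsilon_0\psi_{\rm des},\qquad p_j=\Pi_j([e]|_{[0,t_j]}),\quad\rho_j=\varepsilon_j\quad(j\ge1),\\
&z_1=e-p_j,\qquad z_{i+1}=\frac{\dot z_i+\lambda z_i}{\lambda-\alpha},\quad i=1,\dots,r-1,\\
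&v=N(k)\frac{z_r}{\psi_{\rm des}},\qquad k=\Big(1-\frac{\|z_r\|^2}{\psi_{\rm des}^2}\Big)^{-1}\quad(j=0),\\
&v=\frac{G_jz_r}{\max\{\|z_r\|,\varepsilon_j/2\}}\quad(j\ge1),\\
&t_{j+1}=\inf\{t\ge t_j\mid\|z_r(t)\|=\rho_j(t)\},\qquad \psi=\psi_{\rm des}+\|p_j\|,
\end{aligned}}\tag{6}$$

with design parameters

$$\boxed{\begin{aligned}
&\lambda>\alpha,\qquad N\in C(\mathbb R_{\ge0},\mathbb R)\text{ surjective},\\
&\varepsilon_0\in(0,1)\text{ with }\varepsilon_0\big|N\big(\tfrac1{1-\varepsilon_0^2}\big)\big|>M,\\
&\text{strategies }(\Pi_j,G_j,\varepsilon_j),\quad j\ge1.
\end{aligned}}\tag{7}$$

If $\|z_i(0)\|\ge\rho_0(0)$ for some $i$, stage 0 is skipped and $t_1=0$. This can be avoided whenever $\|e(0)\|<\psi_{\rm des}(0)$, because $\varepsilon_0$ can be chosen close to 1 and $z_i(0)\to e(0)$ as $\lambda\to\infty$.

Fix a smooth $\chi:\mathbb R_{\ge0}\to[0,1]$ which equals 1 near 0 and vanishes on $[1,\infty)$. The *basic planner* $\Pi^\varepsilon$ is

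$$p(\tau+s)=\chi\Big(\frac sH\Big)\sum_{i=0}^{r-1}e^{(i)}(\tau)\frac{s^i}{i!},\qquad H=1+\frac{\|[e](\tau)\|}{\varepsilon}.\tag{8}$$

By scaling, $\|p^{(r)}\|_\infty\le C\|[e](\tau)\|/H\le c_1\varepsilon$, where $c_1$ depends only on $\chi$ and $r$. A strategy $(\Pi^\varepsilon,G,\varepsilon)$ is called *basic*. We require

$$\sum_{j\,:\ \text{strategy }j\text{ is basic}}\varepsilon_j=\infty.\tag{9}$$

The *basic controller* uses $\Pi_j=\Pi^{\varepsilon_j}$, $\varepsilon_j=\psi_*/(j+1)$ and a sequence $(G_j)$ that is dense in $\mathcal G$. For $m=1$ and $U=[-M,M]$ with the standard saturation, $G_j=(-1)^j2M$ suffices, because only the sign of $G$ matters in (4).

Stage 0 is an ordinary funnel controller. If the saturated input cannot hold the error, the controller proposes a gentler path and tracks it in a narrower tube with another gain. The radii tend to zero, so the demands eventually fall below any control margin. By (9) they do so slowly enough to prevent an accumulation of resets.

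## III. Funnel control – main results

A solution of (1), (2), (6) is a trajectory on some interval $[-h,t_\infty)$ whose input is generated stage by stage by (2) and (6). It is maximal if it has no proper extension. Uniqueness is not assumed.

**Theorem 3.1.** *Let (P1)–(P3) and (P5) hold, let $y^0$ and $y_{\rm ref}$ be arbitrary, and choose parameters satisfying (7) and (9). Then the closed loop has a solution, every solution has a maximal extension, and every maximal solution has the following properties.*

(i) *If $t_\infty<\infty$, then $[y]$ is unbounded on $[0,t_\infty)$. In particular, for a forward complete system $t_\infty=\infty$, and bounded intervals contain only finitely many resets.*

(ii) *For all $t\in[0,t_\infty)$,*
$$\|e(t)\|<\psi(t)\le\|e(t)\|+2\psi_{\rm des}(t).$$

(iii) *If the saturation is inactive on $[s_0,s_1)$, then no reset occurs in $(s_0,s_1)$. On $[s_0,s_1)$ the widening $\psi-\psi_{\rm des}$ therefore equals a function $\|p_j\|$ which is known at time $s_0$ and has bounded support. In stage 0 we have $\psi=\psi_{\rm des}$.*

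(iv) *Suppose that the system is forward complete and satisfies (P7) with the trivial model. Then the basic controller performs only finitely many resets, the funnel is recovered, and $[e]$ and $v$ are bounded.*

The proof is given in Appendix A.

Statements (i)–(iii) correspond to those of [1, Thm. 3.1]. In particular, (iii) gives $\psi(t)\le\psi_{\rm des}(t)+\mu e^{-\beta(t-s_0)}$ for every rate $\beta$, with $\mu=\max_{t\ge s_0}e^{\beta(t-s_0)}\|p_j(t)\|$. This constant may exceed the current widening, but the widening vanishes exactly in finite time. The upper bound in (ii) and statement (iv) have no counterpart in [1], [2].

The hypothesis of (iv) is sharp in the following sense.

**Corollary 3.2.** *Let $\operatorname{sat}$ be a projection, $K_d\subset\mathbb R^m$ compact and $y_{\rm ref}=0$. For $y^{(r)}=d(t)+\Gamma u$ with measurable $d:\mathbb R_{\ge0}\to K_d$, the following are equivalent.*

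(a) *$-K_d\subset\operatorname{int}(\Gamma U)$.*

(b) *For every $d$ and every initial state, some input in $U$ achieves $\|e(t)\|<\psi_{\rm des}(t)$ for all large $t$.*

(c) *For every $d$ and every initial state, the basic controller recovers the funnel.*

Further planners allow us to treat unbounded linear drift and systems which cannot dominate their drift.

**Theorem 3.3.** *There is a countable set $\mathcal S$ of strategies, depending only on $m,r,M,\psi_*$, with the following property. Draw the strategies in (7) independently from a distribution that gives each element of $\mathcal S$ positive probability. Then, for every forward complete system with (P7) or (P8), almost surely only finitely many resets occur and the funnel is recovered.*

*If (P8) holds, or if (P7) holds with $a(s)$ a power of $s$, no randomness is needed: every sequence containing each element of $\mathcal S$ infinitely often has this property.*

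The proof is given in Appendix B. In the random case, the system, disturbance, reference and initial trajectory are fixed before the draws. If solutions are not unique, the choice made in a stage must not depend on later draws.

Now consider a linear minimum phase system

$$y^{(r)}=\sum_{i=1}^rR_iy^{(i-1)}+S\eta+\Gamma u+d,\qquad\dot\eta=Q\eta+Py,\tag{10}$$

with $\Gamma$ invertible, $\sigma(Q)$ in the open left half-plane, and $y_{\rm ref}$ bounded together with its first $r$ derivatives. Its *poles* are the eigenvalues of its state matrix. Exact tracking requires the input

$$u^*=\Gamma^{-1}\Big(y_{\rm ref}^{(r)}-\sum_{i=1}^rR_iy_{\rm ref}^{(i-1)}-S\eta^*-d\Big),\qquad\dot\eta^*=Q\eta^*+Py_{\rm ref},\quad\eta^*(0)=\eta(0).$$

We call the reference *strictly feasible* if $u^*(t)$ eventually stays in a compact subset of $\operatorname{int}U$. This does not depend on $\eta(0)$.

**Corollary 3.4.** *Let $\operatorname{sat}$ be a projection and let the reference be strictly feasible for (10). For $m=1$ the following are equivalent.*

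(a) *No pole has positive real part.*

(b) *From every initial state, some input in $U$ keeps $e$ bounded.*

(c) *From every initial state, the controller of Theorem 3.3 almost surely recovers the funnel.*

*For arbitrary $m$, (c) holds if all poles have negative real part. In that case, and under (a) if 0 is the only possible pole on the imaginary axis, the deterministic version suffices.*

The order of the system is unknown here, and imaginary poles may have any frequencies and multiplicities.

One would like a controller for which (b) and (c) of Corollary 3.2 are equivalent for all systems (1). The next result rules this out. It also shows that the boundedness in (P8) cannot be dropped.

**Theorem 3.5.** *Let $m=3$, $r=1$, $y_{\rm ref}=0$ and $\mathbf e=(1,0,0)^\top$. Consider any causal controller, possibly randomized, which measures $y$, produces inputs in $U$, and yields a global solution for $\dot y=(M+1)\mathbf e+u$, $y(0)=2\mathbf e$. For every $\gamma\in(0,1)$ there is a bounded smooth $F$ such that the system $\dot y=F(y)+u$ has the following properties.*

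(i) *Every state can be steered to rest at 0 by a continuous input with $\|u\|<\theta$.*

(ii) *With probability at least $1-\gamma$, the closed loop with $y(0)=2\mathbf e$ has a solution with $\|y(t)\|\ge2+t$ for all $t\ge0$.*

We close with two comparisons. As in [1, Thm. 3.2], the prescribed transient is attained when the actuator is strong enough.

**Proposition 3.6.** *Suppose that (P3) holds also for $\tau=\infty$, that (P6) holds, that $y_{\rm ref}\in W^{r,\infty}$, and that $\|z_i(0)\|<\psi_{\rm des}(0)$ for all $i$. If $\theta$ is sufficiently large, then the saturation is never active, no reset occurs, and $\psi=\psi_{\rm des}$.*

The sector bound is not needed for the controller of [1] either.

**Proposition 3.7.** *Theorem 3.1 of [1] remains true, for the controller given there, if (P4) is replaced by forward completeness.*

Corollaries 3.2 and 3.4 are proved in Appendix C, Theorem 3.5 in Appendix D, and the two propositions in Appendix E.

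## IV. Examples

All examples use the standard scalar saturation.

**Case 1: an integrator.** Let $\dot y=u$, $M=1$, $y_{\rm ref}=0$ and $y(0)=10$. For $r=1$ the controllers of [1] and [2] both read

$$v=N(k)e,\qquad k=\Big(1-\frac{e^2}{\psi^2}\Big)^{-1},\qquad\dot\psi=-\alpha\psi+\beta+\psi\frac{|v-\operatorname{sat}(v)|}{|e|}.$$

Take $N(s)=s\sin s$, as suggested there, with $\alpha=\frac12$, $\beta=\frac1{20}$ and $\psi(0)=20$. As long as $10\le e\le\psi/2$, we have $k\in[1,\frac43]$ and $N(k)>0.84$. Hence $u=1$ and $\dot\psi/\psi>0.24>\dot e/e$, so these inequalities persist. Thus $e(t)=10+t$ and $\psi$ grows exponentially: the widening has frozen the search for the control direction. By Corollary 3.2, the basic controller recovers the funnel from every initial state.

**Case 2: the mass-on-car system.** For the parameters in [1], the transfer functions for the ramp angles $\pi/4$ and $0$ are

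$$\frac{0.5s^2+s+2}{5s^2(0.9s^2+s+2)}\qquad\text{and}\qquad\frac{s+2}{5s^2(0.8s^2+s+2)}.$$

For $y_{\rm ref}(t)=\cos t$, the steady-state amplitude of $u^*$ is $\sqrt{17}\approx4.12$ and $\sqrt{12.2}\approx3.49$, respectively. By Corollary 3.4, the deterministic controller of Theorem 3.3 recovers the funnel from every initial state for every $M$ above these values. The simulations in [1] use $M=10$ and $M=8$.

## V. Conclusion

We have given an input-constrained funnel controller which needs no sector bound and restores the desired funnel in finite time. The recovery conditions are sharp for disturbed integrator chains and, given a strictly feasible reference, for single-input minimum phase linear systems. No controller achieves recovery for all controllable systems.

The price is a switching law with possibly slow recovery. The basic controller is explicit, whereas Theorem 3.3 is an existence result which uses the whole error history and an exhaustive search. Two questions remain open: whether randomization is necessary for undamped oscillations, and whether Corollary 3.4 extends to all multi-input systems with imaginary poles.

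## Appendix A. Proof of Theorem 3.1

*Step 1: We estimate the errors within a stage.* We have $\dot z_i=-\lambda z_i+(\lambda-\alpha)z_{i+1}$ and $\dot\rho_j\ge-\alpha\rho_j$. Hence $\|z_{i+1}\|\le\rho_j$ implies

$$D(\|z_i\|-\rho_j)\le-\lambda(\|z_i\|-\rho_j)\quad\text{a.e.}$$

At $t_j$ we have $\|z_i\|<\rho_j$; for $j\ge1$ all $z_i$ vanish there. Descending induction on $i$ gives $\|z_i\|\le\rho_j<\psi_{\rm des}$ throughout the stage.

Write $z=z_1$. The components of $[z]$ and the difference $(\lambda-\alpha)^{r-1}\dot z_r-z^{(r)}$ are fixed linear combinations of $z_1,\dots,z_r$. So there is $c_0$, depending only on $r,\lambda,\alpha$, with

$$\|[z]\|\le c_0\rho_j,\qquad\|(\lambda-\alpha)^{r-1}\dot z_r-z^{(r)}\|\le c_0\rho_j.\tag{11}$$

Assertion (ii) follows from $\|e-p_j\|<\psi_{\rm des}$.

*Step 2: We construct solutions.* Within a stage, $u$ is a bounded continuous function of $(t,[y](t))$. For $j=0$ we extend it to all arguments by replacing $\|z_r\|$ with $\min\{\|z_r\|,\rho_0\}$ in $k$. Under (P1)–(P3), such a closed loop has a local solution from every history, and a solution can be continued as long as $[y]$ stays bounded. This is the standard existence theorem [18, Thm. B.1], in the variant used in [1, App. A, Step 1].

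By (11), $[y]$ is bounded on bounded intervals within a stage. Hence every stage that is not skipped either lasts forever or ends at a finite time $t_{j+1}>t_j$. Concatenation gives maximal solutions, and $t_\infty<\infty$ is possible only if $t_j\to t_\infty$.

*Step 3: We show (i).* Suppose that $t_j\to t_\infty<\infty$ and that $[y]$ is bounded. By (P3), $e^{(r)}$ is essentially bounded on $[0,t_\infty)$. In basic stages we have $\|p_j^{(r)}\|\le c_1\psi_*$, so (11) gives $\|\dot z_r\|\le C$ with $C$ independent of $j$. Since $\|z_r\|$ rises from 0 to $\varepsilon_j$, such a stage lasts at least $\varepsilon_j/C$. This contradicts (9).

*Step 4: We show (iii).* As $t\uparrow t_{j+1}$, the value $\|v(t)\|$ tends to a limit larger than $M$. This follows from (7) for $j=0$ and from $G_j\in\mathcal G$ for $j\ge1$. Thus the saturation is active immediately before every reset at a positive time.

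*Step 5: We give a criterion for a stage to be the last.* Let $j\ge1$ and $w=z_r/\|z_r\|$. Whenever $\|z_r\|\ge\varepsilon_j/2$, we have $u=\operatorname{sat}(G_jw)$. Suppose that

$$w^\top z^{(r)}\le-c_0\varepsilon_j\quad\text{at almost all times of the stage with }\|z_r\|\ge\varepsilon_j/2.\tag{12}$$

By (11), $D\|z_r\|\le0$ at these times. Hence $\|z_r\|\le\varepsilon_j/2$ throughout, and the stage never ends.

*Step 6: We show (iv).* Suppose that there are infinitely many resets. By (i), $t_j\to\infty$. Choose $j$ with $t_j\ge t^*$, $G_j\in\mathcal G_0$ and $(c_0+c_1)\varepsilon_j\le\delta$. In this stage $z^{(r)}=g(t,u)-p_j^{(r)}$, so (4) implies (12), a contradiction.

Thus there is a last stage. Its plan has bounded support, so the funnel is recovered. Boundedness of $[e]$ and $v$ follows from (11) and (6). ∎

## Appendix B. Proof of Theorem 3.3

The main difficulty is that undamped frequencies cannot be identified exactly, while the accuracy needed grows with the amplitude of the oscillation. The following lemma shows that a bounded number of candidate plans always suffices.

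Fix $\kappa\ge0$, multiplicities $\nu_0\ge0$ and $\nu_1,\dots,\nu_\kappa\ge1$, and disjoint compact intervals $I_1,\dots,I_\kappa\subset(0,\infty)$. For $\omega\in I=I_1\times\dots\times I_\kappa$ put

$$a_\omega(s)=s^{\nu_0}\prod_{k=1}^\kappa(s^2+\omega_k^2)^{\nu_k}.$$

Let $\hat A$ be real, monic and Hurwitz, let $n=\deg a_\omega+\deg\hat A$, and let $K,\varepsilon>0$.

**Lemma B.1.** *There is $N_0\in\mathbb N$, equal to 1 if $\kappa=0$, with the following property. Let $\tau>0$ and $\xi\in W^{n,\infty}([0,\tau],\mathbb R^m)$ with $\|\xi^{(j)}(0)\|\le K$ for $j<n$. Then there are smooth $\xi_1,\dots,\xi_{N_0}:[\tau,\infty)\to\mathbb R^m$ with bounded support, whose derivatives of order less than $n$ agree with those of $\xi$ at $\tau$, such that for every $\omega\in I$*

$$\|a_\omega(D)\hat A(D)\xi\|_\infty\le K\quad\Longrightarrow\quad\|a_\omega(D)\hat A(D)\xi_l\|_\infty\le\varepsilon\ \text{ for some }l.$$

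*Proof.* Let $\Theta$ be the set of $\omega\in I$ satisfying the premise. We may assume $\Theta\neq\emptyset$. Put $\omega_0=0$, $\omega_{-k}=-\omega_k$ and $\nu_{-k}=\nu_k$, and let $k$ range over the indices with $\nu_k\ge1$. The constants $C$ depend only on the data fixed before the lemma and on $\chi$.

*(a) A time scale for each mode.* For $\omega\in\Theta$ and an index $k$, put $\nu=\nu_k$ and

$$q(s)=\frac{a_\omega(s)}{(s-\mathrm i\omega_k)^\nu},\qquad Y(t)=e^{-\mathrm i\omega_kt}q(D)\hat A(D)\xi(t).$$

Then $\|Y^{(\nu)}\|_\infty\le K$. Let $\Lambda_k(\omega)$ be the least $\Lambda\ge1$ with $\|Y^{(j)}(\tau)\|\le\Lambda^{\nu-j}$ for all $j<\nu$. Integration gives $\Lambda_k(\omega)\le C(1+\tau)$.

*(b) A large mode determines its frequency.* We claim that

$$|\omega_k-\omega'_k|\,\Lambda_k(\omega)\le C\quad\text{for all }\omega,\omega'\in\Theta.\tag{13}$$

Let $\Delta=\omega'_k-\omega_k\ne0$ and $L=c_2/|\Delta|$, where $c_2$ is the largest length of the intervals $I_k$. Then $L\ge1$. If $L>\tau$, (13) follows from (a), so assume $L\le\tau$. Write

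$$c(s)=a_{\omega'}(s+\mathrm i\omega_k)=(s-\mathrm i\Delta)^\nu\tilde c(s).$$

Since the intervals are disjoint and do not contain 0, we have $|\tilde c(0)|\ge1/C$. In the sense of distributions,

$$c(D)Y=e^{-\mathrm i\omega_kt}\,q(D)\big(a_{\omega'}(D)\hat A(D)\xi\big).$$

Take $\phi(t)=L^{-1}\phi_0((t-\tau)/L)$, where $\phi_0$ ranges over a fixed finite subset of $C_c^\infty((-1,0))$ that separates the polynomials of degree less than $\nu$. As $\omega'\in\Theta$, integration by parts gives $\|\int Y\,c(-D)\phi\|\le C$. Moreover $\|c(-D)\phi\|_{L^1}\le CL^{-\nu}$.

Let $\tilde Y$ be the Taylor polynomial of $Y$ at $\tau$ of degree $\nu-1$. It differs from $Y$ by at most $KL^\nu$ on the support of $\phi$. Hence

$$\Big\|\int\phi\,c(D)\tilde Y\Big\|\le C.$$

In the variable $x=(t-\tau)/L$, the operator $L^\nu c(D)$ becomes $(D_x-\mathrm i\Delta L)^\nu\tilde c(D_x/L)$. On polynomials of degree less than $\nu$ it is triangular with bounded entries. Its diagonal entries have modulus $c_2^\nu|\tilde c(0)|$, so its inverse is bounded. Therefore $L^j\|Y^{(j)}(\tau)\|\le CL^\nu$ for $j<\nu$. This gives $\Lambda_k(\omega)\le CL$ and proves (13).

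*(c) Construction of the plans.* Put $\Lambda_k^*=\sup_\Theta\Lambda_k$ and $H_k=J\Lambda_k^*$, with $J\ge1$ to be chosen. Apply (13) to a point with $\Lambda_k\ge\Lambda_k^*/2$. It shows that the $k$-th coordinates of $\Theta$ lie in an interval of length $C/\Lambda_k^*$. Thus $\Theta$ is covered by $N_0=\lceil CJ\rceil^\kappa$ boxes with side lengths at most $1/H_k$.

In each box meeting $\Theta$, choose $\omega'\in\Theta$. Solve $a_{\omega'}(D)\hat A(D)\pi=0$ with the initial data of $\xi$ at $\tau$, and decompose

$$\pi(\tau+s)=\sum_ke^{\mathrm i\omega'_ks}P_k(s)+\pi_\infty(s),\qquad\deg P_k<\nu_k,\quad\hat A(D)\pi_\infty=0.$$

With $q$ and $Y$ formed for $\omega'$, we have

$$\tilde Y(\tau+s)=e^{-\mathrm i\omega'_k\tau}(q\hat A)(D+\mathrm i\omega'_k)P_k(s).$$

The matrix $(q\hat A)(\mathrm i\omega'_k)$ has a uniformly bounded inverse. Solving this triangular system gives $\|P_k^{(j)}(0)\|\le C(\Lambda_k^*)^{\nu_k-j}\le CH_k^{\nu_k-j}/J$ for $j<\nu_k$. Hence $h_k(s)=\chi(s/H_k)P_k(s)$ satisfies

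$$\|h_k^{(j)}\|_\infty\le CH_k^{\nu_k-j}/J,\qquad 0\le j\le n.\tag{14}$$

The plan for this box is the real function

$$\xi_l(\tau+s)=\sum_ke^{\mathrm i\omega'_ks}h_k(s)+\chi(s/H_\infty)\pi_\infty(s).$$

Let $\omega\in I$ lie in the same box. On the $k$-th term, $a_\omega(D)\hat A(D)$ acts as $(D-\mathrm i(\omega_k-\omega'_k))^{\nu_k}$ applied to $h_k$, followed by a differential operator of order $n-\nu_k$ with bounded coefficients. Since $|\omega_k-\omega'_k|\le1/H_k\le 1$, (14) bounds the result by $C/J$. Choose $J$ so that these terms sum to at most $\varepsilon/2$.

For the last term, $\pi_\infty$ decays exponentially and $\hat A(D)\pi_\infty=0$. Its contribution is therefore $O(1/H_\infty)$, uniformly in $\omega\in I$, and we choose $H_\infty$ large enough. For boxes that miss $\Theta$, repeat one of the other plans. ∎

*Step 1: We define $\mathcal S$.* It consists of all $(\Pi,G,\varepsilon)$ with rational $G\in\mathcal G$, rational $\varepsilon\in(0,\psi_*)$, and $\Pi$ of one of three types.

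1. The basic planner $\Pi^\varepsilon$.
2. A *model planner*. Its data are those of Lemma B.1, with the same $\varepsilon$ and with rational $I$, $\hat A$, $K$, together with an index $l\le N_0$ and a rational $\hat b$ such that $(a_\omega,\hat A,\hat b)$ is a model. It solves $\hat b(D)\hat\xi=e$ on $[0,\tau]$ with zero initial values and returns $p=\hat b(D)\hat\xi_l$. If the lemma does not apply to $\hat\xi$, it returns (8).
3. A *table planner*. Its data are a finite list $q_1,q_2,\dots$ from a fixed countable dense subset of $C_c^r$. For $x=[e](\tau)$ it selects the first $q_l$ minimizing $\|x-[q_l](0)\|$ and returns $p(\tau+\cdot)=q_l+E(x-[q_l](0))$. Here $E(x)(s)=\chi(s)\sum_{i<r}x_{i+1}s^i/i!$.

We show in Steps 2–4 that there are a finite set $\mathcal S_0\subset\mathcal S$ and $t^*>0$ such that, at every reset $\tau\ge t^*$, some strategy in $\mathcal S_0$ yields (12). Under (P7) with the trivial model, a single basic strategy does so by Step 6 of Appendix A.

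*Step 2: We approximate a nontrivial model.* Let (P7) hold with the model $(a,A,b)$. For $(\hat A,\hat b)$ of the same degrees, let $\hat{\mathcal L}$ be the operator (3) for $(a,\hat A,\hat b)$. Write $\|\cdot\|_t$ for the essential supremum on $[0,t)$. We claim that for every $\gamma>0$, all $(\hat A,\hat b)$ close enough to $(A,b)$ satisfy

$$\|\mathcal L\zeta-\hat{\mathcal L}\zeta\|_t\le\gamma\big(1+\min\{\|\mathcal L\zeta\|_t,\|\hat{\mathcal L}\zeta\|_t\}\big)\tag{15}$$

for all $t$ and all $\zeta\in W^{r,\infty}_{\rm loc}$ with $[\zeta](0)=[e](0)$.

Solve $b(D)\hat b(D)\vartheta=\zeta$ with zero initial values and put $\varphi=a(D)\vartheta$. Then

$$\mathcal L\zeta=(\hat bA)(D)\varphi,\qquad\hat{\mathcal L}\zeta=(b\hat A)(D)\varphi.$$

Both polynomials are monic, have the same degree $n'$, and are close to the Hurwitz polynomial $bA$. The values $\varphi^{(j)}(0)$, $j<n'$, are linear in $[e](0)$ and uniformly bounded. Uniform exponential stability thus bounds $\varphi,\dots,\varphi^{(n'-1)}$ on $[0,t)$ by a constant times the bracket in (15). Since $\hat bA-b\hat A$ has degree less than $n'$ and arbitrarily small coefficients, (15) follows.

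*Step 3: We find $\mathcal S_0$ under (P7).* Choose multiplicities and rational intervals such that $a=a_\omega$ for some $\omega\in I$. Choose an integer $K\ge2\bar g+1$ that bounds the initial derivatives of $\hat\xi$ of order less than $n$, for all $\hat b$ near $b$. Then choose $\gamma\le1$ with $\gamma(1+K)\le\delta/2$, rational $\hat A,\hat b$ satisfying (15), a rational $G\in\mathcal G_0$, and a small rational $\varepsilon\le1$. Let $\mathcal S_0$ consist of the $N_0$ corresponding model strategies.

Along every trajectory $\mathcal Le=g(t,u(t))$. Hence (15) gives $\|\hat{\mathcal L}e\|_\tau\le K$. Let $\bar e$ equal $e$ on $[0,\tau]$ and the plan afterwards. By Lemma B.1, some strategy in $\mathcal S_0$ achieves $\|\hat{\mathcal L}\bar e(t)\|\le\varepsilon$ for $t>\tau$. Then $\|\hat{\mathcal L}\bar e\|_\infty\le K$, and a second application of (15) gives

$$\|\mathcal L\bar e(t)\|\le\varepsilon+\delta/2\quad\text{for }t>\tau.$$

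The difference $z=e-\bar e$ vanishes on $[0,\tau]$ and obeys (11) during the stage. Therefore $\|\ell(z)\|\le C\varepsilon$, with $C$ independent of $\varepsilon$. From

$$z^{(r)}=g(t,u(t))-\mathcal L\bar e+\ell(z)$$

and (4), we obtain $w^\top z^{(r)}\le-\delta/2+(1+C)\varepsilon$ whenever $\|z_r\|\ge\varepsilon/2$. This implies (12) if $\varepsilon$ is small enough. If $a$ is a power of $s$, then $\kappa=0$ and $\mathcal S_0$ has one element.

*Step 4: We find $\mathcal S_0$ under (P8).* For each $x\in X$, the inputs in (5) form a compact subset of $\operatorname{int}U$. They retain a positive distance from $\mathbb R^m\setminus U$ when $p$ is replaced by $p+E(x'-x)$ with $x'$ near $x$. By compactness of $X$, there are $\rho>0$ and a bounded family $(\bar p_x)_{x\in X}$ in $C_c^r$, with $[\bar p_x](0)=x$, whose inputs (5) have distance more than $2\rho$ from $\mathbb R^m\setminus U$.

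Take a finite $\gamma$-net $(x_l)$ of $X$ and list elements $q_l$ within $\gamma$ of $\bar p_{x_l}$. Every plan $p$ of this table planner is, after a time shift, within $C\gamma$ of some $\bar p_{x_l}$. During the stage,

$$z^{(r)}=\Gamma(u-u^*),\qquad u^*=\Gamma^{-1}\big(p^{(r)}-F(d_1,[p]+[z])\big).$$

For small $\gamma$ and $\varepsilon$, (11) and the uniform continuity of $F$ on compact sets show that the ball of radius $\rho$ about $u^*(t)$ lies in $U$. Remark 1.2 provides a rational $G$ and $\delta>0$, both independent of $\varepsilon$, with $w^\top z^{(r)}\le-\delta$ whenever $\|z_r\|\ge\varepsilon/2$. So (12) holds for small $\varepsilon$, and $\mathcal S_0$ has one element.

*Step 5: We conclude the proof.* A fixed basic strategy occurs infinitely often, almost surely in the random case. Hence (9) holds, and infinitely many resets would imply $t_j\to\infty$ by Theorem 3.1(i).

If $\mathcal S_0$ has one element, that element is eventually used after $t^*$, and its stage is the last. In general, let $\pi_0>0$ be the least probability of an element of $\mathcal S_0$. Given the earlier draws and $t^*\le t_j<\infty$, stage $j$ is the last with probability at least $\pi_0$. So the probability that $t_j\ge t^*$ and at least $n$ further resets occur is at most $(1-\pi_0)^n$. Letting $n\to\infty$ and taking the union over $j$ completes the proof. ∎

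## Appendix C. Proofs of Corollaries 3.2 and 3.4

*Corollary 3.2.* If (a) holds, then $\Gamma$ is invertible and $u^*=-\Gamma^{-1}d$ stays in a compact subset of $\operatorname{int}U$. Remark 1.2 and Theorem 3.1(iv) give (c), which implies (b).

If (a) fails, separation gives $d_0\in K_d$ and a unit vector $w$ with $w^\top(d_0+\Gamma u)\ge0$ for all $u\in U$. Take $d\equiv d_0$, $w^\top y(0)>\sup\psi_{\rm des}$ and vanishing initial derivatives. Then $w^\top y$ is nondecreasing under every input, so (b) fails. ∎

*Corollary 3.4.* Put $b(s)=\det(sI-Q)$ and

$$B(s)=b(s)\Big(s^rI-\sum_{i=1}^rR_is^{i-1}\Big)-S\operatorname{adj}(sI-Q)P.$$

If $b(D)\xi=e$ with zero initial values, then $\eta-\eta^*=\operatorname{adj}(DI-Q)P\xi$. Hence $B(D)\xi=\Gamma(u-u^*)$. By the Schur complement formula, $\det B$ is $b^{m-1}$ times the characteristic polynomial of (10).

For $m=1$, condition (a) lets us factor $B=aA$ into its imaginary and stable parts. If all poles have negative real part, take $a=1$ and $A=B$, for any $m$. In both cases $g(t,u)=\Gamma(u-u^*(t))$ is bounded, and (P7) follows from Remark 1.2. Theorem 3.3 gives (c) and the deterministic statements. Clearly (c) implies (b).

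If a pole has positive real part, the corresponding modal coordinate diverges under all inputs in $U$ once its initial value is large enough. A minimum phase system is detectable, so bounded $y$, $u$ and $d$ would imply a bounded state. Hence (b) fails. ∎

## Appendix D. Proof of Theorem 3.5

Let $y$ be the possibly random closed-loop solution for the constant drift $(M+1)\mathbf e$. Then $y_1(t)\ge2+t$. The curve $(y_2,y_3)$ is Lipschitz, so its image has planar measure zero. By Fubini's theorem, some point $\zeta\in\mathbb R^2$ is almost surely not on it.

For each integer $n\ge0$, choose $\rho_n>0$ such that the curve comes within $\rho_n$ of $\zeta$ during $[n,n+1]$ with probability at most $\gamma2^{-n-1}$. With probability at least $1-\gamma$, the solution then stays in

$$Z_1=\bigcup_{n\ge0}\{x\in\mathbb R^3\mid x_1\ge2+n,\ \|(x_2,x_3)-\zeta\|\ge\rho_n\}.$$

This locally finite union is closed and disjoint from the closed set

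$$Z_0=\{x\mid x_1\le1\}\cup(\mathbb R\times\{\zeta\}).$$

Choose a smooth $\beta:\mathbb R^3\to[0,1]$ with $\beta=1$ on $Z_1$ and $\beta=0$ on $Z_0$, and put $F=(M+1)\beta\,\mathbf e$. Whenever $y$ stays in $Z_1$, it also solves the closed loop for $F$, because the controller receives the same measurements. This proves (ii).

For (i), first steer $(y_2,y_3)$ to $\zeta$. This is possible because $F$ does not act on these coordinates. Then move along the line $\mathbb R\times\{\zeta\}$ to $y_1=0$, and finally within the plane $y_1=0$ to the origin. The last two motions take place in $Z_0$, where $F=0$. All three can be performed with arbitrarily small continuous inputs that vanish at the junctions. ∎

## Appendix E. Proofs of Propositions 3.6 and 3.7

*Proposition 3.6.* In stage 0, (11) bounds $[y]$ independently of $\operatorname{sat}$. Hence $(d,T([y]))$ stays in a fixed compact set $K$. For $w=z_r/\psi_{\rm des}$, (11) gives

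$$\tfrac12D\|w\|^2\le\frac{(\lambda-\alpha)^{1-r}}{\psi_{\rm des}}\big(w^\top f(d,T([y]),u)+C\big),$$

with $C$ independent of $\operatorname{sat}$.

Enlarging the constant in (P6) shows that $|s|$ there can be taken arbitrarily large. Since $N$ is continuous and surjective, we can thus choose $s=N(k^*)$ with $k^*=(1-\varepsilon_*^2)^{-1}$ and

$$\max\{\nu^*,\max_i\|z_i(0)\|/\psi_{\rm des}(0)\}<\varepsilon_*<1.$$

Let $\theta>\max_{[1,k^*]}|N|$. Then $\varepsilon_0>\varepsilon_*$ by (7), so stage 0 is not skipped. The saturation is inactive for $\|w\|\le\varepsilon_*$ and slightly beyond. By continuity, $D\|w\|^2<0$ when $\|w\|$ is near $\varepsilon_*$. Thus $\|w\|\le\varepsilon_*$ for all time. ∎

*Proposition 3.7.* Step 1 of the proof in [1, App. A] does not use (P4). It provides maximal solutions and shows that their graphs are not relatively compact in the domain $\mathcal D$ of the closed loop. Take such a solution on $[-h,t_\infty)$, and set $\tilde d=y^{(r)}$ on $[0,t_\infty)$ and $\tilde d=0$ afterwards. Forward completeness and (P3) give $\tilde d\in L^\infty_{\rm loc}$.

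The auxiliary system $y^{(r)}=\tilde d(t)$ belongs to $\mathcal N^{m,r}$: let $T$ be the constant operator with value $\tilde d$ and let $f(\delta,z,u)=z$. Our solution also solves its closed loop. By [1, Thm. 3.1], it extends to a global solution of that closed loop, with graph in $\mathcal D$ and with all the properties asserted there. If $t_\infty$ were finite, the graph over $[0,t_\infty]$ would be a compact subset of $\mathcal D$, a contradiction. ∎
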